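# Parallel torsion and definite holomorphic sectional curvature: classification and sharp pinching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Zheng proved that a Hermitian connection with parallel torsion and nonzero constant holomorphic sectional curvature $H$ is torsion-free. We replace constancy by a sign condition at a single point, and we drop integrability of the complex structure. If $H<0$ at one point, the torsion vanishes. If $H>0$ at one point, the manifold is locally a product of a Kähler manifold, homogeneous spaces, twistor spaces and nearly Kähler six-manifolds. On a complex manifold, the torsion vanishes if $H$ is strictly $7/8$-pinched at one point. For the Bismut connection, strict $1/2$-pinching suffices. Both constants are optimal.

## 1. Introduction

Throughout, $(M,g,J)$ is a connected almost Hermitian manifold of real dimension $2n$, not assumed compact or complete. We consider a connection $\nabla$, with torsion $T$, such that
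$$\nabla g=0,\qquad \nabla J=0,\qquad \nabla T=0 .$$
Its curvature is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. For a unit vector $X$ and $v=(X-iJX)/\sqrt2$, the holomorphic sectional curvature is
$$H(X)=H(v)=g(R(X,JX)JX,X)=g(R(v,\bar v)v,\bar v).$$
Let $H_{\min}$ and $H_{\max}$ be its extreme values at a point $p$. If $H>0$ at $p$, put $\delta(p)=H_{\min}/H_{\max}$. The condition $T=0$ means that $g$ is Kähler and $\nabla$ is the Levi-Civita connection $\nabla^g$.

### Previous results

The best general result I know is the following.

> **Theorem** (Chen–Zheng [CZ, Theorem 2]). If $J$ is integrable and $H$ is a nonzero constant on all of $M$, then $T=0$.

More recently, Ni [Ni] treated two special situations with $J$ integrable and $T\ne0$. He classified the restricted holonomy representations that are irreducible on $T^{1,0}M$. He also showed that, for the Chern connection, the curvature annihilates a nonzero vector. In both situations it follows that $H$ has a zero.

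In the nearly Kähler case, Gray [G] classified the manifolds of constant holomorphic sectional curvature, and Nagy [Na] proved a structure theorem. Alexandrov [A] characterized twistor spaces by parallel Bismut torsion and holonomy $Sp(r)U(1)$.

### New results

We need three known families of connections with nonzero parallel torsion.

**(Hom)** A space $G/K$ with an invariant almost Hermitian structure and its canonical connection. Here $G$ is compact simple, $K$ is connected of maximal rank, and the pair is not symmetric. When $J$ is integrable, $G/K$ is a generalized flag manifold.

**(NK)** A nearly Kähler, non-Kähler six-manifold with the connection $\nabla^g-\frac12J(\nabla^gJ)$.

**(Tw)** The twistor space $Z$ of a quaternion-Kähler manifold $N^{4r}$ of positive scalar curvature, possibly incomplete. For $r=1$, quaternion-Kähler means Einstein and half conformally flat.

In the last family, $Z=P_N/Sp(r)U(1)$, where $P_N$ is the $Sp(r)Sp(1)$-frame bundle of $N$. The connection on $Z$ is given by the $\mathfrak{sp}(r)\oplus\mathfrak u(1)$-component of the Levi-Civita form. The metric has arbitrary constant scales on the horizontal and vertical bundles. The almost complex structure is either the integrable one $J_+$, or the non-integrable one $J_-$ obtained by reversing $J_+$ on the fibres.

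**Theorem A.** *Let $p$ be a point of $M$.*

1. *If $H<0$ at $p$, then $T=0$.*
2. *If $H>0$ at $p$, then near every point $(M,g,J,\nabla)$ is a product whose factors are Kähler manifolds with their Levi-Civita connections or open subsets of manifolds of types* (Hom), (NK), (Tw).
3. *If $H>0$ at $p$ and $J$ is integrable, then the factors with torsion are flag manifolds or twistor spaces with $J_+$. Moreover, $(M,J)$ carries a global $\nabla$-parallel Kähler metric.*

**Theorem B.** *Suppose that $T\neq0$, and that $H>0$ and $\delta(p)>1/2$ at some point $p$. Then one of the following holds.*

* (a) *$M$ is of type* (NK).
* (b) *$M$ is locally of type* (Tw) *with $J=J_+$, and $\delta(p)\le 7/8$. Equality forces $g$ to be Kähler. The torsion is not totally skew-symmetric.*

Since $n$ is odd in both cases, and $J$ is not integrable in case (a), we obtain the following.

**Corollary C.** *Suppose that $H>0$ at $p$. Each of the following conditions implies $T=0$:*

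1. *$\delta(p)>7/8$, and either $J$ is integrable or $n\ne3$;*
2. *$\delta(p)>1/2$ and $n$ is even;*
3. *$\delta(p)>1/2$, $J$ is integrable, and $\nabla$ is the Bismut connection.*

Section 6 shows that none of these strict inequalities can be replaced by a weak one. The Chen–Zheng theorem follows from Theorem A(1) and the case $\delta=1$ of Corollary C(1). It also extends as follows.

**Corollary D.** *Let $n\geq 2$. Suppose that $H$ is pointwise constant and not identically zero. Then either $T=0$ and $M$ is locally a complex space form, or $M$ is locally the round nearly Kähler $S^6$ with its canonical connection.*

**Method.** We average the curvature at $p$ over the holonomy group. The averaged tensor and $T$ define a semisimple Lie algebra, even when $M$ is not locally homogeneous. Pinching then becomes a condition on a root system.

The Lie algebra construction is Nomizu's [No]. The idea of applying it to an invariant part of the curvature goes back to Cleyton and Swann [CS]. The observation that a zero weight of the holonomy produces a zero of $H$ comes from [CZ, §5]. No theorem of [CZ] or [Ni] is used in the proofs.

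## 2. The Lie algebra attached to a point

Assume that $H$ is positive at $p$ or negative at $p$. All our assertions are local, except for the global Kähler metric in Theorem A(3), which we treat separately. We may therefore pass to the universal cover.

Put $\mathfrak m=T_pM$. Let $K\subset U(\mathfrak m)$ be the closure of the holonomy group. It is compact and connected, and it preserves $T$. Let $\mathfrak k$ be its Lie algebra and $\mathfrak t\subset\mathfrak k$ a maximal abelian subalgebra. The algebra $\mathfrak k$ extends to a parallel subbundle of $\operatorname{End}TM$, in which $R$, and hence each $\nabla_XR$, takes values.

Write $\mathfrak S$ for the cyclic sum over $X,Y,Z$. The Bianchi identities [KN, III.5.3] read
$$\mathfrak S\,R(X,Y)Z=\mathfrak S\,T(T(X,Y),Z),\tag{2.1}$$
$$\mathfrak S\,\big[(\nabla_XR)(Y,Z)+R(T(X,Y),Z)\big]=0.\tag{2.2}$$
Let
$$\mathcal W=\{W:\Lambda^2\mathfrak m\to\mathfrak k\ \mid\ \mathfrak S\,W(X,Y)Z=0\}$$
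be the space of $\mathfrak k$-valued algebraic curvature tensors. These tensors have the usual pair symmetry, so $\mathcal W$ embeds $K$-equivariantly in $\mathfrak k\otimes\mathfrak k$. Differentiating (2.1) shows that $\nabla_XR\in\mathcal W$ for all $X\in\mathfrak m$.

**Lemma 1.** *No nonzero vector of $\mathfrak m$ is annihilated by $\mathfrak t$. Every $K$-equivariant linear map from $\mathfrak m$ to $\mathfrak k$ or to $\mathcal W$ is zero.*

*Proof.* Suppose that $\mathfrak tX=0$ for a unit vector $X$. Then $\mathfrak tJX=0$, so the linear form $A\mapsto g(AJX,X)$ vanishes on $\mathfrak t$ and on $[\mathfrak t,\mathfrak k]$. These subspaces span $\mathfrak k$. Taking $A=R(X,JX)$ gives $H(X)=0$, a contradiction.

All weights of $\mathfrak k^{\mathbb C}$ and of $(\mathfrak k\otimes\mathfrak k)^{\mathbb C}$ lie in the root lattice of $\mathfrak k$. An irreducible representation whose weights lie in the root lattice has zero as a weight [Hu, §§13.4, 21.3]. Since zero is not a weight of $\mathfrak m^{\mathbb C}$, Schur's lemma gives the second assertion. ∎

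Using normalized Haar measure, define
$$R_0=\int_K k\cdot R_p\,dk .$$
The holomorphic sectional curvature of $R_0$ is $H_0(X)=\int_KH(kX)\,dk$. Hence
$$H_{\min}\le H_0\le H_{\max}.\tag{2.3}$$

**Proposition 2.** *The bracket of $\mathfrak k$ extends to a Lie bracket on $\mathfrak g=\mathfrak k\oplus\mathfrak m$ by*
$$[A,X]=AX,\qquad [X,Y]=-R_0(X,Y)-T(X,Y)\qquad(A\in\mathfrak k,\ X,Y\in\mathfrak m).$$
*Let $Q$ be the negative of the Killing form of $\mathfrak g$. Then $Q$ is positive definite on $\mathfrak k$, and $Q(\mathfrak k,\mathfrak m)=0$. On $\mathfrak m$, the form $Q$ is definite, with the same sign as $H$.*

*Proof.* When at least one argument lies in $\mathfrak k$, the Jacobi identity follows from the $K$-invariance of the bracket. For $X,Y,Z\in\mathfrak m$,
$$[[X,Y],Z]=-R_0(X,Y)Z+T(T(X,Y),Z)+R_0(T(X,Y),Z).$$
Since $T$ is $K$-invariant, we may average (2.1) and (2.2) over $K$. The average of (2.1) says that the first two terms cancel in the cyclic sum.

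The average of the map $X\mapsto\nabla_XR$ is an equivariant map $\mathfrak m\to\mathcal W$, so it vanishes by Lemma 1. The average of (2.2) is therefore $\mathfrak S\,R_0(T(X,Y),Z)=0$. This proves the Jacobi identity.

For $0\neq A\in\mathfrak k$, the map $\operatorname{ad}A$ is nonzero, and it is skew for a $K$-invariant inner product on $\mathfrak g$. Hence $Q(A,A)>0$. The form $Q$ induces an equivariant map $\mathfrak m\to\mathfrak k^*\cong\mathfrak k$, so $Q(\mathfrak k,\mathfrak m)=0$ by Lemma 1.

Write $Q|_{\mathfrak m}=g(S\,\cdot,\cdot)$ with $S$ symmetric. Let $X$ be a unit vector with $SX=sX$, and put $A=R_0(X,JX)$. Then $A$ is the $\mathfrak k$-component of $[JX,X]$, so
$$s\,H_0(X)=Q([A,JX],X)=Q(A,[JX,X])=Q(A,A).$$
By (2.3), $H_0(X)$ is nonzero and has the sign of $H$. Thus $A\neq0$, and $sH_0(X)>0$. Every eigenvalue of $S$ therefore has the sign of $H$. ∎

**Proof of Theorem A(1).** If $H<0$ at $p$, the Killing form is negative definite on $\mathfrak k$ and positive definite on $\mathfrak m=\mathfrak k^\perp$. In particular, $\mathfrak g$ is semisimple.

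The group $K$ acts on $\mathfrak g$ as a compact group of inner automorphisms. By Cartan's conjugacy theorem [He, VI.2.1], there is a Cartan decomposition $\mathfrak g=\mathfrak u\oplus\mathfrak p$ with $\mathfrak k\subset\mathfrak u$. Both $\dim\mathfrak u$ and $\dim\mathfrak k$ equal the negative index of the Killing form. Hence $\mathfrak k=\mathfrak u$ and $\mathfrak m=\mathfrak p$.

It follows that $[\mathfrak m,\mathfrak m]\subset\mathfrak k$, that is, $T_p=0$. Since $T$ is parallel, $T=0$. ∎

## 3. Roots and pinching

From now on $H>0$ at $p$. Then $\mathfrak g$ is compact semisimple, and Lemma 1 shows that $\mathfrak t$ is maximal abelian in $\mathfrak g$.

Identify $\mathfrak t^*$ with $\mathfrak t$ using $\langle\cdot,\cdot\rangle=Q|_{\mathfrak t}$. Let $\Delta$ be the root system of $\mathfrak g$, where $h\in\mathfrak t$ acts on $\mathfrak g_\alpha$ by $i\langle\alpha,h\rangle$. Let $\Delta_K$ be the root system of $\mathfrak k$. Root spaces are one-dimensional, so
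$$\Delta=\Delta_K\sqcup\Phi\sqcup(-\Phi),\qquad \mathfrak m^{1,0}=\bigoplus_{\alpha\in\Phi}\mathfrak g_\alpha .$$
For $\alpha\in\Phi$, the map $S$ acts on $\mathfrak g_{\pm\alpha}$ by a scalar $s_\alpha>0$.

Choose a $g$-unitary basis $e_\alpha\in\mathfrak g_\alpha$ of $\mathfrak m^{1,0}$. Invariance of $Q$ gives $[e_\alpha,\bar e_\alpha]=is_\alpha\alpha$, and therefore
$$R_0(e_\alpha,\bar e_\alpha)e_\beta=s_\alpha\langle\alpha,\beta\rangle e_\beta.\tag{3.1}$$
Suppose that $\alpha,\beta\in\Phi$ are distinct and $\alpha-\beta\notin\Delta_K$. Then $R_0(e_\alpha,\bar e_\beta)=R_0(e_\beta,\bar e_\alpha)=0$. For $0\le t\le1$ we obtain
$$H_0\big(\sqrt{1-t}\,e_\alpha+\sqrt t\,e_\beta\big)=s_\alpha|\alpha|^2(1-t)^2+(s_\alpha+s_\beta)\langle\alpha,\beta\rangle\,t(1-t)+s_\beta|\beta|^2t^2.\tag{3.2}$$

The torsion is encoded by the three-form $\tau(X,Y,Z)=-Q([X,Y],Z)$ on $\mathfrak m$:
$$g(T(X,Y),Z)=\tau(X,Y,S^{-1}Z).\tag{3.3}$$

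**Lemma 3.**

1. *If $\alpha,\beta\in\Phi$, then $\alpha+\beta\notin\Delta_K$. We have $T\ne0$ if and only if the sum of some two elements of $\Phi$ is a root.*
2. *$J$ is integrable if and only if every such sum lies in $\Phi$.*
3. *Let $J$ be integrable. Then $g$ is Kähler if and only if $s_{\alpha+\beta}^{-1}=s_\alpha^{-1}+s_\beta^{-1}$ whenever $\alpha,\beta,\alpha+\beta\in\Phi$. The torsion is totally skew-symmetric if and only if $s_\alpha=s_\beta=s_{\alpha+\beta}$ for all such triples.*

*Proof.* (1) If $\alpha+\beta\in\Delta_K$, then $[\mathfrak g_{\alpha+\beta},\mathfrak g_{-\alpha}]=\mathfrak g_\beta$ contradicts the $\mathfrak k$-invariance of $\mathfrak m^{0,1}$. The form $\tau$ is nonzero on three root vectors exactly when their roots sum to zero. Among any three roots in $\pm\Phi$, two lie in $\Phi$ or two lie in $-\Phi$. This proves (1).

(2) For vector fields $v,w$ of type $(1,0)$, the $(0,1)$-part of their Lie bracket is $-T(v,w)^{0,1}$. Now apply (1).

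(3) The form $\Omega=g(J\cdot,\cdot)$ is parallel, so $d\Omega(X,Y,Z)=\mathfrak S\,\Omega(T(X,Y),Z)$. By (2) and (3.3), its only possibly nonzero components, up to order and conjugation, are
$$d\Omega(e_\alpha,e_\beta,\bar e_{\alpha+\beta})=i\big(s_{\alpha+\beta}^{-1}-s_\alpha^{-1}-s_\beta^{-1}\big)\,\tau(e_\alpha,e_\beta,\bar e_{\alpha+\beta}).\tag{3.4}$$
This gives the first criterion. The second follows directly from (3.3). ∎

Two pairs $(\mathfrak g,\mathfrak k)$ play a special role:

* the *sphere pair* $(\mathfrak g_2,\mathfrak{su}(3))$;
* the *twistor pair* $(\mathfrak{sp}(r+1),\mathfrak{sp}(r)\oplus\mathfrak u(1))$, $r\ge1$, with the standard embedding.

**Proposition 4.** *If $T\ne0$ and $\delta(p)>1/2$, then $(\mathfrak g,\mathfrak k)$ is the sphere pair or a twistor pair. In the second case, in suitable standard coordinates,*
$$\Phi=\{2\varepsilon_0\}\cup\{\varepsilon_0\pm\varepsilon_j:1\le j\le r\}.\tag{3.5}$$

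*Proof.* We first show:

$(*)$ *Any two distinct elements of $\Phi$ differ by a root.*

Suppose that $\alpha,\beta\in\Phi$ are distinct and $\alpha-\beta$ is not a root. Then $\langle\alpha,\beta\rangle\le0$. Taking $t=1/2$ in (3.2) and using (2.3) gives
$$H_{\min}\le\tfrac14\big(H_0(e_\alpha)+H_0(e_\beta)\big)\le\tfrac12H_{\max}.$$
This contradiction proves $(*)$.

By $(*)$, the set $\Phi$ lies in one irreducible component of $\Delta$. Any other component would give a nonzero ideal of $\mathfrak k$ acting trivially on $\mathfrak m$. Hence $\mathfrak g$ is simple.

If there is only one root length, call all roots long. For a long root $\gamma$, put
$$\Delta_j(\gamma)=\{\xi\in\Delta:2\langle\xi,\gamma\rangle=j|\gamma|^2\}.$$
Only $|j|\le2$ occurs, and $\Delta_2(\gamma)=\{\gamma\}$. It follows that $\gamma-\xi$ is a root exactly when $\xi\in\Delta_1(\gamma)$. In particular:

$(**)$ *If the sum and the difference of two roots are both roots, then both original roots are short.*

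By Lemma 3, there are $\alpha,\beta\in\Phi$ with $\alpha+\beta\in\pm\Phi$. By $(*)$ and $(**)$, the difference $\alpha-\beta$ is a root and $\alpha,\beta$ are short.

*Case 1: $\Phi$ contains no long root.* Then $\alpha+\beta$ is short, so $|\alpha-\beta|^2=3|\alpha|^2$. Hence $\mathfrak g=\mathfrak g_2$. All long roots lie in $\Delta_K$, so $\mathfrak k\supset\mathfrak{su}(3)$. Since $\mathfrak g_2/\mathfrak{su}(3)$ is an irreducible real module, $\mathfrak k=\mathfrak{su}(3)$.

*Case 2: $\Phi$ contains a long root $\gamma$.* By $(*)$, we have $\Phi\subset\{\gamma\}\cup\Delta_1(\gamma)$. Thus $\alpha,\beta\in\Delta_1(\gamma)$, which forces $\gamma=\alpha+\beta$. In particular, $\gamma$ is the only long root in $\Phi$.

The Weyl group of $K$ preserves $\Phi$, so it fixes $\gamma$. Hence $\Delta_K\subset\Delta_0(\gamma)$. Comparing with $\Delta=\Delta_K\sqcup\Phi\sqcup(-\Phi)$, we obtain
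$$\Delta_K=\Delta_0(\gamma),\qquad\Phi=\{\gamma\}\cup\Delta_1(\gamma).$$

For $\xi\in\Delta_1(\gamma)$, the distinct roots $\xi$ and $\gamma-\xi$ both lie in $\Phi$. By $(*)$ and $(**)$, $\xi$ is short. So $\gamma$ is orthogonal to every long root other than $\pm\gamma$. This excludes $B_\ell$ ($\ell\ge3$), $F_4$ and $G_2$, whose long roots form systems of types $D_\ell$, $D_4$ and $A_2$. Therefore $\Delta$ has type $C_{r+1}$ with $r\geq1$. Taking $\gamma=2\varepsilon_0$ gives (3.5). ∎

Suppose that (3.5) holds. The Weyl group of $K$ is transitive on the short roots in $\Phi$, so $s$ is constant on them. Put
$$\alpha=\varepsilon_0+\varepsilon_1,\qquad \gamma=2\varepsilon_0,\qquad a=s_\alpha|\alpha|^2,\qquad b=s_\gamma|\alpha|^2.$$
Then $\gamma-\alpha\notin\Delta_K$, $|\gamma|^2=2|\alpha|^2$ and $\langle\alpha,\gamma\rangle=|\alpha|^2$. Formula (3.2) becomes
$$f(t):=H_0\big(\sqrt{1-t}\,e_\alpha+\sqrt t\,e_\gamma\big)=a(1-t)+b\,t(1+t).\tag{3.6}$$
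Consequently,
$$H_{\min}\le f(\tfrac12)=\tfrac12f(0)+\tfrac38f(1)\le\tfrac78H_{\max}.\tag{3.7}$$
By Lemma 3, $J$ is integrable, and
$$g\text{ is Kähler}\iff a=2b,\qquad T\text{ is totally skew-symmetric}\iff a=b.\tag{3.8}$$

## 4. From the Lie algebra to the manifold

Parallel transport gives a $\nabla$-invariant principal $K$-bundle $P$ of frames $\mathfrak m\to T_qM$. In these frames $g$, $J$ and $T$ are constant. Since $R$ and $R_0$ both satisfy (2.1), in every such frame
$$R=R_0+W,\qquad W\in\mathcal W.\tag{4.1}$$
We summarize these properties by saying that $M$ is *modelled on* $(\mathfrak g,\mathfrak k)$.

If $W\equiv0$, then $T$ and $R$ are parallel. They agree with the torsion and curvature of the canonical connection of $G/K$, where $G=\operatorname{Int}\mathfrak g$. By [KN, VI.7.4 and X.2], $M$ is then locally affinely isomorphic to $G/K$. The isomorphism carries the parallel tensors $g,J$ to invariant tensors.

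We use two standard facts about algebraic curvature tensors.

**(F1)** Suppose that the values of an algebraic curvature tensor $W$ preserve an orthogonal decomposition $\bigoplus U_i$. Then $W(U_i,U_j)=0$ and $W(U_i,U_i)U_j=0$ for $i\ne j$.

The first assertion follows from pair symmetry. The second then follows from the Bianchi identity.

**(F2)** (Berger–Simons.) Let $\mathfrak b\subset\mathfrak{su}(d)$ act irreducibly on $\mathbb R^{2d}$. If there is a nonzero $\mathfrak b$-valued algebraic curvature tensor, then $\mathfrak b$ is conjugate to $\mathfrak{su}(d)$ or $\mathfrak{sp}(d/2)$.

Indeed, such a tensor is Ricci-flat and nonzero, so it is not the curvature of a symmetric space. By Simons' theorem [S], an irreducible nonsymmetric holonomy system is transitive on the unit sphere. The classification of transitive actions on spheres [B, 7.13] leaves only the two stated algebras.

**Lemma 5.** *If $\mathfrak g$ is simple, $T\ne0$ and $\mathcal W\ne0$, then $(\mathfrak g,\mathfrak k)$ is the sphere pair or a twistor pair.*

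*Proof.* Decompose $\mathfrak m$ into irreducible real $K$-modules. Each is a sum of real root planes. Hence the summands are $J$-invariant and mutually orthogonal for both $g$ and $Q$. On each summand, $g$ and $Q$ are proportional.

*Case 1: $\mathfrak m$ is irreducible.* A complex scalar $\zeta\in K$ multiplies the type components of $\tau$ by $\zeta^{\pm1}$ or $\zeta^{\pm3}$. Since $\tau\neq0$ is invariant, $\zeta^3=1$. By Schur's lemma, $\mathfrak k$ therefore has trivial centre, so $\mathfrak k\subset\mathfrak{su}(n)$.

By (F2), $K$ is $SU(n)$ or $Sp(n/2)$. The restriction on scalars forces $K=SU(3)$. Thus $\mathfrak g$ has rank $2$ and dimension $14$, so $\mathfrak g=\mathfrak g_2$.

*Case 2: $\mathfrak m$ is reducible.* By (F1), there is an irreducible summand $E$ for which
$$\mathfrak b=\operatorname{span}\{W(X,Y):W\in\mathcal W,\ X,Y\in E\}$$
is nonzero. It is an ideal of $\mathfrak k$, and it annihilates the orthogonal complement $F\neq0$ of $E$ in $\mathfrak m$.

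We claim that $\mathfrak b$ acts irreducibly on $E$. The vectors of $E$ annihilated by $\mathfrak b$ form a proper $K$-submodule, which must be zero. Split $E$ orthogonally into irreducible $\mathfrak b$-modules $E_j$. By (F1), $\mathfrak b$ is spanned by elements that each act on just one $E_j$. So the $E_j$ are pairwise inequivalent. The group $K$ normalizes $\mathfrak b$ and hence permutes the $E_j$. Being connected, it preserves each of them. This proves the claim.

Let $\mathfrak c$ be the centralizer of $\mathfrak b$ in $\mathfrak g$. Then $\mathfrak c=(\mathfrak c\cap\mathfrak k)\oplus F$ and $\mathfrak k=\mathfrak b+(\mathfrak c\cap\mathfrak k)$. Hence
$$\mathfrak l:=\mathfrak k\oplus F=\mathfrak b+\mathfrak c$$
is a subalgebra. It preserves its $Q$-orthogonal complement $E$. The kernel of this action is a proper ideal of $\mathfrak g$, so the action is faithful.

Thus $\mathfrak c$ embeds in the algebra of skew endomorphisms of $E$ commuting with $\mathfrak b$. By Schur's lemma, that algebra is $0$, $\mathfrak u(1)$ or $\mathfrak{sp}(1)$. Now $\dim\mathfrak c\ge\dim F\ge2$, and $\mathfrak{sp}(1)$ has no two-dimensional subalgebra. Since $\dim F$ is even, we conclude that
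$$\mathfrak c=\mathfrak{sp}(1),\qquad \dim F=2,\qquad E=\mathbb H^r,\qquad\mathfrak b\subset\mathfrak{sp}(r).$$
By (F2), $\mathfrak b=\mathfrak{sp}(r)$. Therefore $\mathfrak l=\mathfrak{sp}(r)\oplus\mathfrak{sp}(1)$ and $\mathfrak k=\mathfrak{sp}(r)\oplus\mathfrak u(1)$.

The element $-1\in Sp(r)\subset K$ acts as $+1$ on $\mathfrak l$ and as $-1$ on $E$. So $(\mathfrak g,\mathfrak l)$ is a compact symmetric pair with the isotropy representation of $\mathbb{HP}^r$. It has rank one and is therefore the pair of $\mathbb{HP}^r$. Hence $\mathfrak g=\mathfrak{sp}(r+1)$. ∎

The second part of the next lemma is close to Alexandrov's theorem [A]. We prove it by the standard descent argument for Cartan connections.

**Lemma 6.** *A manifold modelled on the sphere pair is of type* (NK). *A manifold modelled on a twistor pair is locally of type* (Tw).

*Proof.* For the sphere pair, $K=SU(3)$ acts on $\mathfrak m=\mathbb C^3$. The map $S$ is scalar, so $T$ is totally skew-symmetric and $\nabla^g=\nabla-\frac12T$. Invariance under the centre of $SU(3)$ shows that $\tau$ has type $(3,0)+(0,3)$. Hence $T(X,JY)=-JT(X,Y)$, and
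$$(\nabla^g_XJ)Y=JT(X,Y).$$
This tensor is nonzero and skew in $X,Y$. Also $\nabla=\nabla^g-\frac12J(\nabla^gJ)$. So $M$ is of type (NK).

For a twistor pair, write $\mathfrak m=E\oplus F$, where $E=\mathbb H^r$ and $\mathfrak l=\mathfrak k\oplus F=\mathfrak{sp}(r)\oplus\mathfrak{sp}(1)$. Restriction to $E$ identifies $K$ with the subgroup $Sp(r)U(1)$ of $L=Sp(r)Sp(1)$. Since $\mathfrak k$ acts faithfully on $E$, (F1) shows that every $W\in\mathcal W$ satisfies $W(F,\cdot)=0$. Its values annihilate $F$, so they lie in $\mathfrak{sp}(r)$.

Let $\omega$ be the connection form on $P$, and let $\theta=\theta_E+\theta_F$ be the soldering form. By (4.1) and the definition of the bracket, the structure equations of $\nabla$ combine into
$$d(\omega+\theta)+\tfrac12[\omega+\theta,\omega+\theta]=\tfrac12W(\theta_E,\theta_E).$$
Put $\eta=\omega+\theta_F$. The $E$- and $\mathfrak l$-components of this equation are
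$$d\theta_E+[\eta,\theta_E]=0,\qquad d\eta+\tfrac12[\eta,\eta]=-\tfrac12[\theta_E,\theta_E]+\tfrac12W(\theta_E,\theta_E).\tag{4.2}$$

The parallel distribution defined by $F$ is integrable, because $T(F,F)=0$. Shrink $M$ so that its leaves are the connected fibres of a submersion $\pi:M\to N$. Each $u\in P$ defines a frame $\psi(u)=\pi_*\circ u|_E$ of $N$. The map $\psi$ pulls the soldering form of $N$ back to $\theta_E$.

For $A\in\mathfrak l$, define a vector field $A^*$ on $P$ by $\theta_E(A^*)=0$ and $\eta(A^*)=A$. These fields span the tangent spaces of the connected fibres of $P\to N$. By (4.2), $\mathcal L_{A^*}\theta_E=-A\theta_E$. Hence $\psi$ carries the flow of $A^*$ to right multiplication by $\exp(tA)$. It follows that $P_N=\psi(P)L$ is an $L$-structure on $N$, and that $\psi:P\to P_N$ is a $K$-equivariant local diffeomorphism.

The $L$-structure defines a metric on $N$. The first equation of (4.2) has at most one $\mathfrak{so}(E)$-valued solution $\eta$. So $\eta$ is the pullback of the Levi-Civita form, and that form is $\mathfrak l$-valued on $P_N$. By the second equation, the curvature of $N$ is that of $\mathbb{HP}^r$ plus the $\mathfrak{sp}(r)$-valued, hence Ricci-flat, tensor $W$. Thus $N$ is quaternion-Kähler with positive scalar curvature, also when $r=1$.

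The induced local diffeomorphism $M=P/K\to P_N/K=Z$ identifies $\nabla$ with the connection in (Tw). The $K$-invariant metrics on $E\oplus F$ are given by two scales. The $K$-invariant almost complex structures are $\pm J_+$ and $\pm J_-$. The fibrewise antipodal map preserves the connection and these metrics, and it reverses the overall sign. So $M$ is locally of type (Tw). ∎

## 5. Proofs of the remaining results

**Proof of Theorem A(2).** Write $\mathfrak g=\bigoplus\mathfrak g^{(i)}$ as a sum of simple ideals. Since $\mathfrak t\subset\mathfrak k$, the root decomposition gives corresponding splittings $\mathfrak k=\bigoplus\mathfrak k^{(i)}$ and $\mathfrak m=\bigoplus\mathfrak m^{(i)}$. The spaces $\mathfrak m^{(i)}$ are mutually orthogonal and invariant under $K$ and $J$. The torsion is a direct sum of tensors $T^{(i)}$ on these spaces.

The difference $\nabla-\nabla^g$ is determined linearly by $T$, so it is also such a direct sum. The $\nabla$-parallel distributions defined by the $\mathfrak m^{(i)}$ are therefore $\nabla^g$-parallel. By the local de Rham theorem, $g$ is locally a product.

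On the $i$-th distribution, $\nabla_X=\nabla^g_X$ whenever $X$ is tangent to another factor. So $J|_{\mathfrak m^{(i)}}$ and $T^{(i)}$ are pulled back from the $i$-th factor. Thus $(g,J,\nabla)$ is locally a product, and its $i$-th factor is modelled on $(\mathfrak g^{(i)},\mathfrak k^{(i)})$.

Consider one factor. If its torsion vanishes, it is Kähler. If its torsion is nonzero and its space $\mathcal W$ is zero, it is locally of type (Hom), by the discussion after (4.1). Otherwise Lemmas 5 and 6 show that it is locally of type (NK) or (Tw). ∎

**Proof of Theorem A(3).** The first assertion follows from part (2), since every factor is integrable.

Put $\sigma=\sum_{\beta\in\Phi}\beta$ and fix $\alpha\in\Phi$. By Lemma 3(2), the set $\Phi\setminus\{\alpha\}$ is a disjoint union of final segments of $\alpha$-strings. Along a string, the inner products with $\alpha$ are increasing and symmetric about zero. So each final segment contributes a nonnegative amount to $\langle\sigma,\alpha\rangle$. Hence $\langle\sigma,\alpha\rangle\ge|\alpha|^2>0$.

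Define a Hermitian inner product $g'$ on $\mathfrak m$ by replacing each $s_\alpha$ with $1/\langle\sigma,\alpha\rangle$. The algebraic computation (3.4) shows that its fundamental form satisfies
$$\mathfrak S\,\Omega'(T(X,Y),Z)=0.\tag{5.1}$$

Average $g'$ over the compact group of linear maps of $\mathfrak m$ preserving $g$, $J$ and $T$. The average is a Hermitian inner product and still satisfies (5.1). This group contains the full holonomy group of the original manifold $M$, before passing to the universal cover. So the average extends to a $\nabla$-parallel Hermitian metric on $M$. By (5.1), its fundamental form is closed. ∎

**Proof of Theorem B.** By Proposition 4 and Lemma 6, either $M$ is of type (NK), or $M$ is locally of type (Tw) and (3.5) holds. In the second case $J$ is integrable, and (3.7) gives $\delta(p)\le7/8$.

Equality forces $f(0)=f(1)=H_{\max}$. Then $a=2b$, so $g$ is Kähler by (3.8). If the torsion were totally skew-symmetric, we would have $a=b$ and $f(0)=\frac12f(1)$. By (2.3), this contradicts $\delta(p)>1/2$. ∎

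**Proof of Corollary D.** If $T=0$, the classical Schur theorem for Kähler manifolds shows that $M$ is locally a complex space form.

Suppose that $T\ne0$, and choose $p$ where $H\neq0$. By Theorem A(1), $H>0$ at $p$, and $\delta(p)=1$. Proposition 4 and (3.7) show that $M$ is modelled on the sphere pair.

Since $SU(3)$ is transitive on the unit sphere of $\mathbb C^3$, the function $H_0$ is constant. At every point, $W=R-R_0$ is therefore a Ricci-flat Kähler curvature tensor with constant holomorphic sectional curvature. Such a tensor is zero. Hence $M$ is locally $G_2/SU(3)=S^6$ with its canonical connection, and every invariant metric on this space is round. ∎

## 6. Sharpness

The canonical connection of a space of type (Hom) has parallel torsion $-[X,Y]_{\mathfrak m}$ and curvature $-\operatorname{ad}[X,Y]_{\mathfrak k}$ [KN, X.2]. So the formulas of Section 3 apply to every invariant Hermitian metric, with $H=H_0$.

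**The constant $7/8$.** Consider $\mathbb{CP}^{2r+1}=Sp(r+1)/(Sp(r)\times U(1))$ with the complex structure (3.5). The torsion is nonzero, and $a,b>0$ may be chosen freely. Every unit vector of $\mathfrak m^{1,0}=\mathbb C^{2r}\oplus\mathbb C$ is $K$-conjugate to some $\sqrt{1-t}\,e_\alpha+\sqrt t\,e_\gamma$. Thus the range of $H$ is exactly $f([0,1])$.

For $a=2b$, formula (3.6) gives
$$f(t)=b(2-t+t^2),\qquad f([0,1])=[\tfrac74b,\,2b].$$
So $\delta\equiv7/8$ and $T\ne0$. Corollary C(1) is therefore sharp in every odd dimension $n\ge3$.

This metric is Kähler, as Theorem B requires. For $a/b\ne2$ close to $2$, the metric is not Kähler and $\delta$ is arbitrarily close to $7/8$. Hence the constant cannot be lowered even if one only wants to conclude that $g$ is Kähler.

**The Bismut constant.** On the same spaces take $a=b$. By (3.8), $\nabla$ is the Bismut connection of a non-Kähler metric. Now $f(t)=b(1+t^2)$, so $\delta\equiv1/2$. Thus Corollary C(3) is sharp in every odd dimension $n\ge3$.

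**The threshold $1/2$.** Consider $SO(7)/U(3)$ with
$$\Phi=\{\varepsilon_i\}\cup\{\varepsilon_i+\varepsilon_j:i<j\},\qquad \mathfrak m^{1,0}=\mathbb C^3\oplus\Lambda^2\mathbb C^3.$$
Here $n=6$, $J$ is integrable and $T\ne0$. Choose the metric so that $s_\alpha|\varepsilon_1|^2$ equals $2$ on the first summand and $1$ on the second.

Let $x\in\mathbb C^3$ and $y\in\Lambda^2\mathbb C^3$ be unit vectors. Let $\Pi_x$ and $\Pi_y$ be the orthogonal projections of $\mathbb C^3$ onto the line of $x$ and the plane of $y$. By (3.1) and $U(3)$-equivariance, we have in $\mathfrak k^{\mathbb C}=\mathfrak{gl}_3(\mathbb C)$
$$R(x,\bar x)=2\Pi_x,\qquad R(y,\bar y)=\Pi_y .$$
Also $R(x,\bar y)=0$, since a short and a long root of $\Phi$ never differ by a root of $\mathfrak k$. Therefore
$$H\big(\sqrt{1-t}\,x+\sqrt t\,y\big)=2(1-t)^2+2t^2+3t(1-t)\operatorname{tr}(\Pi_x\Pi_y).$$
The trace ranges over $[0,1]$, so $H$ ranges over $[1,2]$ and $\delta\equiv1/2$. Since $n$ is even, both Theorem B and Corollary C(2) fail at $\delta=1/2$.

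**The strict sign.** On a nonabelian complex Lie group with a left-invariant Hermitian metric, the Chern connection is flat and has nonzero parallel torsion. So $H<0$ cannot be weakened to $H\le0$ in Theorem A(1). We make no classification claim when $H$ has a zero in every tangent space.
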